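\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HC}{H(\mathbb C)}

\title[Hypercyclic polynomials as factors of a translation]{Hypercyclic homogeneous polynomials on $\HC$ as factors of a translation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47H60, 47A16, 30D20}

\begin{document}

\begin{abstract}
Cardeccia and Muro proved that the homogeneous polynomial $P(f)(z)=f(0)f(z+1)$ is mixing, chaotic and frequently hypercyclic on the space of entire functions. We give a short proof of their theorem. An explicit map with dense range intertwines the linear translation of pairs of entire functions with $P$, and all three properties pass through this map. Runge's Theorem is not used, and no estimate on the iterates of $P$ is needed.
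\end{abstract}

\maketitle

\section{Introduction}

A continuous self-map of an $F$-space is called \emph{hypercyclic} when one of its orbits is dense. The oldest linear example, due to Birkhoff \cite{Bir29}, is the translation $\tau f(z)=f(z+1)$ on the space $\HC$ of entire functions. This operator is also mixing and chaotic (see \cite{GodSha91,GroPer11}), and it is frequently hypercyclic \cite{BayGri06}. For linear operators, the three properties are now routinely obtained together from the Frequent Hypercyclicity Criterion of Bayart and Grivaux \cite{BayGri06}, in the form given by Bonilla and Grosse-Erdmann \cite{BonGro07}. The books \cite{BayMat09,GroPer11} give an account of this theory.

For homogeneous polynomials of degree at least two, examples are harder to find. Bernardes \cite{Ber98} ruled them out on Banach spaces. Peris \cite{Per01} found a chaotic one on $\C^{\N}$, and others followed on spaces of differentiable functions \cite{AroMir08} and on K\"othe echelon spaces \cite{MarPer10}. The first example on $\HC$ is due to Cardeccia and Muro \cite{CarMur18}, who proved that
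\[
P(f)=f(0)\cdot\tau f
\]
is mixing, chaotic and frequently hypercyclic.

Their proof, the only one we know of, starts from the formula $P^n(f)=c_n(f)\,\tau^nf$, where $c_n(f)$ is a monomial of degree $2^n-1$ in $f(0),\dots,f(n-1)$. Each of the three properties is established by its own application of Runge's Theorem, arranged so that $c_n(f)$ is close to $1$. For frequent hypercyclicity this has to be done infinitely often, and a delicate induction keeps each correction from spoiling the earlier ones.

In this note we replace these constructions by one identity. The map
\[
\Phi(u,v)(z)=e^{v(0)}\Big(e^{v(z+1)-2v(z)}+(e^{2\pi iz}-1)\,u(z)\Big)
\]
from $\HC\times\HC$ to $\HC$ has dense range and satisfies $P(\Phi(u,v))=\Phi(\tau u,\tau v)$. So $P$ inherits the three properties from the linear operator $\tau\oplus\tau$.

Transferring dynamical properties along such a map, called a quasiconjugacy, is a standard technique \cite[Chapter 1]{GroPer11}. The use of an exponential to pass from a linear shift to a polynomial appears in the work of Peris on sequence spaces \cite{Per03}. The contribution of this note is the map $\Phi$, that is, Lemma \ref{factor}. What follows that lemma is the usual linear argument \cite{BayGri06,BonGro07,GroPer11}, which we write out so that the proof depends on no result from linear dynamics.

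\section{The polynomial $P$ as a factor of a translation}

We first fix the terminology. A continuous map $F$ on a Fr\'echet space is \emph{mixing} if, for any nonempty open sets $U$ and $V$, the set $F^n(U)$ meets $V$ for all large $n$. It is \emph{chaotic} if it has a dense orbit and its periodic points are dense. It is \emph{frequently hypercyclic} if there is a point $x$ such that, for every nonempty open set $U$, the set $A=\{n\in\N:F^n(x)\in U\}$ has positive \emph{lower density}, meaning that $\liminf_N \#(A\cap[1,N])/N>0$.

The topology of $\HC$ is given by the seminorms $\|f\|_R=\sup_{|z|\le R}|f(z)|$, $R>0$. On the separable Fr\'echet space $X=\HC\times\HC$ we use the seminorms $\|(u,v)\|_R=\|u\|_R+\|v\|_R$, and we consider the invertible linear operator
\[
T(u,v)=(\tau u,\tau v).
\]

\begin{theorem}[Cardeccia and Muro]\label{main}
The $2$-homogeneous polynomial $P:\HC\to\HC$ given by
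\[
P(f)(z)=f(0)\,f(z+1)
\]
is mixing, chaotic and frequently hypercyclic.
\end{theorem}

The idea is as follows. The coefficients in $P^n(f)=c_n\tau^nf$ satisfy $c_0=1$ and $c_{n+1}=c_n^2f(n)$. Instead of computing them from $f$, we prescribe them as $c_n=e^{v(n)-v(0)}$. This determines $f$ on the integers, and a second function $u$ accounts for the rest of $f$.

Let $s(z)=e^{2\pi iz}-1$. This function is $1$-periodic, it vanishes exactly on $\Z$, and $s'(k)=2\pi i$ for $k\in\Z$.

\begin{lemma}\label{factor}
The continuous map $\Phi:X\to\HC$ defined by
\[
\Phi(u,v)=e^{v(0)}\big(e^{\tau v-2v}+s\,u\big)
\]
satisfies $P\circ\Phi=\Phi\circ T$. Its range contains every entire function without zeros in $\Z$, and in particular it is dense.
\end{lemma}

\begin{proof}
Since $s(0)=0$, the value of $\Phi(u,v)$ at $0$ is $e^{v(1)-v(0)}$. Since $\tau s=s$, we get
\[
P(\Phi(u,v))=e^{v(1)-v(0)}\,e^{v(0)}\big(e^{\tau^2v-2\tau v}+s\,\tau u\big)=\Phi(\tau u,\tau v).
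\]

Let $f\in\HC$ have no zeros in $\Z$, and write $f(k)=e^{a_k}$ for $k\in\Z$. Define $(b_k)_{k\in\Z}$ by $b_0=0$ and $b_{k+1}-2b_k=a_k$, running the recursion in both directions. Take an entire function $v$ with $v(k)=b_k$ for all $k\in\Z$. For instance, we may use the classical interpolation series
\[
v(z)=\sum_{k\ne0}b_k\,\frac{s(z)}{2\pi i\,(z-k)}\Big(\frac zk\Big)^{m_k},
\]
with $m_k\in\N$ so large that the $k$-th term has modulus at most $2^{-|k|}$ for $|z|\le|k|/2$. Then $f-e^{\tau v-2v}$ vanishes on $\Z$, so it equals $s\,u$ for some entire function $u$. As $v(0)=0$, this says that $f=\Phi(u,v)$.

Such functions are dense: for any $g\in\HC$, the function $g-c$ has no zeros in $\Z$ unless $c$ belongs to the countable set $g(\Z)$.
\end{proof}

The only fact we need about $T$ is that the set
\[
D=\Big\{x\in X:\ \sum_{n\in\Z}\|T^nx\|_R<\infty\ \text{ for every }R>0\Big\}
\]
is dense. Indeed, $|e^{-(z+n)^2}|\le e^{R^2+2R|n|-n^2}$ for $|z|\le R$, so $D$ contains all pairs $(p(z)e^{-z^2},q(z)e^{-z^2})$ with $p,q$ polynomials. These pairs are dense, because the polynomials are dense in $\HC$ and multiplication by $e^{-z^2}$ is a homeomorphism of $\HC$.

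A reader who knows the Frequent Hypercyclicity Criterion \cite[Section 9.2]{GroPer11} may stop here. It implies that an invertible operator $T$ on a separable Fr\'echet space is mixing, chaotic and frequently hypercyclic whenever $\sum_{n\in\Z}T^nx$ converges unconditionally for a dense set of vectors $x$, and Lemma \ref{factor} carries these properties to $P$. We now give the direct arguments. Throughout, $U$ and $V$ are nonempty open subsets of $\HC$. By Lemma \ref{factor}, the sets $\Phi^{-1}(U)$ and $\Phi^{-1}(V)$ are open and nonempty, and $P^n\circ\Phi=\Phi\circ T^n$ for all $n\in\N$.

\subsection*{Proof that $P$ is mixing}
Take $x,y\in D$ with $\Phi(x)\in U$ and $\Phi(y)\in V$, and let $w_n=x+T^{-n}y$. Then $w_n\to x$ and $T^nw_n=T^nx+y\to y$. So for all large $n$ we have $\Phi(w_n)\in U$ and $P^n(\Phi(w_n))=\Phi(T^nw_n)\in V$.

\subsection*{Proof that $P$ is chaotic}
Take $x\in D$ with $\Phi(x)\in U$, and let $w_n=\sum_{j\in\Z}T^{jn}x$ for $n\ge1$. Then $T^nw_n=w_n$, and for every $R$,
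\[
\|w_n-x\|_R\le\sum_{|j|\ge n}\|T^jx\|_R\longrightarrow0 .
\]
So $\Phi(w_n)$ is a periodic point of $P$, and it lies in $U$ for large $n$. A dense orbit is provided by the next argument.

\subsection*{Proof that $P$ is frequently hypercyclic}
We use the well-known separated sets of Bayart and Grivaux \cite{BayGri06} (see also \cite{BonGro07}), and we include a construction.

\begin{lemma}\label{sets}
Given positive integers $r_1,r_2,\dots$, there are pairwise disjoint sets $A_1,A_2,\ldots\subset\N$ of positive lower density such that $\min A_l\ge r_l$ for all $l$, and $|m-n|\ge\max(r_k,r_l)$ whenever $n\in A_k$, $m\in A_l$ and $n\ne m$.
\end{lemma}

\begin{proof}
Let $J_l$ be the set of positive odd multiples of $2^{l-1}$. Let $A_l$ consist of the multiples of $2r_l$ that lie in a block $[4^j,2\cdot4^j)$ with $j\in J_l$. The sets $J_l$ are pairwise disjoint, hence so are the sets $A_l$, and $\min A_l\ge 2r_l$.

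Suppose that $n\in A_k$, $m\in A_l$ and $n<m$. If $n$ and $m$ are in the same block, then $k=l$ and $m-n\ge2r_l$. Otherwise $n<m/2$, and so $m-n>m/2\ge\max(r_k,r_l)$.

Finally, for large $N$ let $j$ be the largest element of $J_l$ with $2\cdot4^j\le N$. Then $N<2\cdot4^{j+2^l}$, while $A_l\cap[1,N]$ has at least $4^j/(2r_l)-1$ elements. Hence $A_l$ has positive lower density.
\end{proof}

Let $(x_l)_{l\ge1}$ be a sequence in $D$ that is dense in $X$ and repeats each of its terms infinitely often. Choose integers $r_l\ge l$ with $\sum_{|j|\ge r_l}\|T^jx_l\|_l\le2^{-l}$. Then
\begin{equation}\label{sum}
\sum_{k\ge1}\ \sum_{|j|\ge r_k}\|T^jx_k\|_R<\infty\qquad\text{for every }R>0,
\end{equation}
because every inner sum is finite, and is at most $2^{-k}$ when $k\ge R$. With the sets $A_k$ of Lemma \ref{sets}, define
\[
w=\sum_{k\ge1}\ \sum_{n\in A_k}T^{-n}x_k .
\]
By \eqref{sum}, this series converges absolutely in $X$.

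Let $m\in A_l$. In the series for $T^mw$, the only term with $n=m$ is $x_l$. The other terms are $T^jx_k$ with $j=m-n$ and $|j|\ge\max(r_k,r_l)\ge\max(r_k,l)$, and each pair $(k,j)$ occurs at most once. Therefore
\begin{equation}\label{tail}
\sup_{m\in A_l}\|T^mw-x_l\|_R\le\sum_{k\ge1}\ \sum_{|j|\ge\max(r_k,l)}\|T^jx_k\|_R .
\end{equation}
The right-hand side is a tail of the series \eqref{sum}, so it tends to $0$ as $l\to\infty$, for every $R$.

Now pick a term $x$ of the sequence $(x_l)$ in the open set $\Phi^{-1}(U)$. If $x_l=x$ and $l$ is large enough, then \eqref{tail} gives $T^mw\in\Phi^{-1}(U)$ for all $m\in A_l$. Thus $P^m(\Phi(w))\in U$ for all $m$ in a set of positive lower density, and $\Phi(w)$ is a frequently hypercyclic vector for $P$. This completes the proof of Theorem \ref{main}. \qed

\section{Examples of higher degree on $\HC$}

The same formula, with one change of constants, gives an example in every degree.

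\begin{proposition}
For every integer $d\ge2$, the $d$-homogeneous polynomial $P_d(f)=f(0)^{d-1}\cdot\tau f$ is mixing, chaotic and frequently hypercyclic on $\HC$.
\end{proposition}

\begin{proof}
Let $\Phi_d(u,v)=e^{(d-1)v(0)}\big(e^{\tau v-dv}+s\,u\big)$. Its value at $0$ is again $e^{v(1)-v(0)}$, so
\[
P_d(\Phi_d(u,v))=e^{(d-1)v(1)}\big(e^{\tau^2v-d\tau v}+s\,\tau u\big)=\Phi_d(\tau u,\tau v).
\]
The proof of Lemma \ref{factor}, with the recursion $b_{k+1}-db_k=a_k$, shows that $\Phi_d$ has dense range. The three arguments of Section 2 use only continuity, density of the range and the intertwining relation, so they apply unchanged.
\end{proof}

\end{document}
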